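\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=30mm]{geometry}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}

\begin{document}

\title[Generalized Fitting height and insoluble length]{A short proof of the Guralnick--Tracey theorems on generalized Fitting height and insoluble length}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20D35, 20D30, 20F45}

\begin{abstract}
We give a short proof of the theorems of Guralnick and Tracey which settle two conjectures of Khukhro and Shumyatsky on Engel commutators in finite groups. The heart of the matter is a criterion for a subgroup to lie in a unique maximal subgroup. We prove it from first principles, using a single maximal counterexample. Wielandt's Zipper Lemma, Flavell's extension of it and Baer's theorem, on which the original proof depends, are not needed. We also show that for infinite groups the chain condition in the criterion has to be restated.
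\end{abstract}
\maketitle

\section{Introduction}

By a theorem of R. Baer \cite{Baer}, the Fitting subgroup $F(G)$ of a finite group $G$ can be recognized from iterated commutators. Write $[g,x]=g^{-1}x^{-1}gx$, $[g,_0x]=g$ and $[g,_{k}x]=[[g,_{k-1}x],x]$, and put
\[
E_{G,k}(x):=\{[g,_kx] : g\in G\}.
\]
Then $F(G)$ consists of those $x$ for which one of the sets $E_{G,k}(x)$ is trivial. E. Khukhro and P. Shumyatsky \cite{KS} asked what the structure of $\langle E_{G,k}(x)\rangle$ says about $x$ in general. They dealt with soluble groups, obtained bounds depending on the order of $x$ for arbitrary finite groups, and conjectured the sharp bounds \cite[Conjectures 7.1 and 7.2]{KS}. R. Guralnick and G. Tracey \cite{GT} established both conjectures in the stronger forms below. Our purpose is to give a simpler proof of their results.

Let $F^*(G)$ be the generalized Fitting subgroup of $G$. Set $F_0^*(G)=1$, and define $F^*_{i+1}(G)$ by $F^*_{i+1}(G)/F^*_i(G)=F^*(G/F^*_i(G))$. The \emph{generalized Fitting height} of $G$ is the least $h$ with $F_h^*(G)=G$.

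\begin{Theorem}[{\cite[Theorem 1.1]{GT}}]\label{Fitting}
For an element $x$ of a finite group $G$ and an integer $h\ge0$, the following are equivalent.
\begin{enumerate}[(1)]
\item For some $k\ge1$, the generalized Fitting height of $\langle E_{G,k}(x)\rangle$ is at most $h$.
\item The image of $x$ in $G/F_h^*(G)$ lies in $F(G/F_h^*(G))$.
\end{enumerate}
When they hold, $x\in F^*_{h+1}(G)$.
\end{Theorem}

The case $h=0$ is Baer's theorem. For the second result, consider the normal series of $G$ in which every factor is soluble or a direct product of non-abelian simple groups. The least number of insoluble factors in such a series is the \emph{insoluble length} of $G$. We write $R_h(G)$ for the largest normal subgroup of $G$ of insoluble length at most $h$.

\begin{Theorem}[{\cite[Theorem 1.2]{GT}}]\label{Length}
For an element $x$ of a finite group $G$ and an integer $h\ge0$, the following are equivalent.
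\begin{enumerate}[(1)]
\item For some $k\ge1$, the insoluble length of $\langle E_{G,k}(x)\rangle$ is at most $h$.
\item $x\in R_h(G)$.
\end{enumerate}
\end{Theorem}

The difficulty in both theorems lies in the following criterion. For $A\le H$, we denote the normal closure of $A$ in $H$ by $A^H$. For a proper subgroup $A$ of $G$, we put
\[
Y_G(A):=\langle H : A\le H<G \text{ and } A^H=H\rangle.
\]
Taking $H=A$ shows that $A\le Y_G(A)$.

\begin{Theorem}[{cf.\ \cite[Theorem 1.3]{GT}}]\label{Unique}
Let $A$ be a proper subgroup of a group $G$ with $A^G=G$. Assume that $G$ is finite or, more generally, that $G$ has the max condition on subgroups and that each maximal subgroup containing $A$ has the min condition on its subnormal subgroups. If $Y_G(A)\neq G$, then exactly one maximal subgroup of $G$ contains $A$.
\end{Theorem}

The criterion identifies the subgroup at which the groups $\langle E_{G,k}(x)\rangle$ stabilize. The next statement combines \cite[Theorem 1.4]{GT} with a form of \cite[Corollary 1.5(2)]{GT}.

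\begin{Theorem}\label{Engel}
Let $G$ be a finite group.
\begin{enumerate}[(1)]
\item Let $x\in G$, and let $S$ be the smallest subnormal subgroup of $G$ containing $x$. Then $[S,S]\le\langle E_{G,k}(x)\rangle$ for every $k\ge1$, with equality for all large $k$.
\item If an automorphism $\alpha$ of $G$ satisfies $[G,\alpha]=G$, then $E_{G,k}(\alpha)$, formed in $G\rtimes\langle\alpha\rangle$, generates $G$ for every $k\geq 1$.
\end{enumerate}
\end{Theorem}

The only earlier proof of these theorems known to us is that of \cite{GT}, which reaches Theorem \ref{Unique} through three successive uniqueness results. The first is Wielandt's Zipper Lemma \cite[Theorem 2.9]{Is}. The second is the main theorem of P. Flavell's paper \cite{Fl}, on subgroups which are subnormal in all but at most one of their maximal overgroups; it rests on the Zipper Lemma and on Wielandt's join theorem. The third is a generalization of Flavell's theorem \cite[Lemma 2.3]{GT}. Baer's theorem is then invoked to obtain Theorems \ref{Fitting} and \ref{Length}.

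We replace these three results by one argument of less than a page. In a maximal counterexample $A$, with $Y_G(A)$ contained in a maximal subgroup $M$, we find $g\notin M$ such that $A$ and $A^g$ both lie in $M\cap M^g$. This configuration is symmetric in $M$ and $M^g$, and the symmetry yields a contradiction with no further extremal choice. It never matters whether $A$ is subnormal in $M$, so the situation of the Zipper Lemma needs no separate treatment. Of the results just listed we use only the join theorem, and we include its short proof.

Several ingredients are due to others. Step 1 in the proof of Theorem \ref{Unique} is the idea of \cite[Lemma 2.3]{GT}. The passage from a unique maximal subgroup to Engel commutators is also taken from \cite{GT}, and the reduction of the length statements to a subnormal subgroup goes back to \cite{KS}. Passing to the normalizer of the subgroup generated by the conjugates lying in an intersection is a device of Alperin and Lyons \cite{AL}; see also \cite[Section 2]{Fl2}. Our description of the proof in \cite{Fl} follows the account in \cite{GT}. Step 2, where the join theorem enters, may well have a counterpart in \cite{Fl}, and we claim no priority for it.

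Finally, we comment on infinite groups. In \cite[Theorem 1.3]{GT}, the min condition is stated for the subnormal subgroups of $G$ itself. The proof there applies it, through \cite[Lemma 2.2]{GT}, to the maximal subgroups containing $A$, and this is the hypothesis we have adopted. The distinction is immaterial for finite groups, but in general the literal statement fails.

\begin{Proposition}\label{Example}
There is a simple group $G$ with the max condition on subgroups, having a subgroup $A$ of order $2$ such that $Y_G(A)=A$ and $A$ lies in more than one maximal subgroup.
\end{Proposition}

This proposition plays no part in the proofs of the four theorems. As with the corresponding results of \cite{GT}, those proofs are independent of the classification of finite simple groups.

\section{Proofs of Theorems \ref{Fitting}, \ref{Length}, \ref{Unique} and \ref{Engel}}

We will often use the following remark. If $S$ is subnormal in $L$ and $S\le H\le L$, then $S$ is subnormal in $H$; so if also $S^H=H$, then $S=H$. Note too that a maximal subgroup of $G$ which contains a subgroup $A$ with $A^G=G$ is not normal, and is therefore self-normalizing.

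We deal first with the reduction to Theorem \ref{Unique}.

\begin{Proposition}\label{Reduction}
The finite case of Theorem \ref{Unique} implies Theorems \ref{Fitting}, \ref{Length} and \ref{Engel}.
\end{Proposition}

\begin{proof}
Fix $k\ge1$, and let $x$ be an element of a finite group $H$ with $\langle x\rangle^H=H$. We show by induction on $|H|$ that $K:=\langle x,E_{H,k}(x)\rangle$ equals $H$. Suppose not, and let $M$ be a maximal subgroup of $H$ containing $K$. By induction $Y_H(\langle x\rangle)\le K$, so by Theorem \ref{Unique} no other maximal subgroup of $H$ contains $x$. As $[g,x]=(x^g)^{-1}x$, for every $g\in H$ we have
\[
[g,x]\in M\ \Longrightarrow\ x\in M^{g^{-1}}\ \Longrightarrow\ M^{g^{-1}}=M\ \Longrightarrow\ g\in M.
\]
But $[g,_kx]\in M$ for all $g\in H$, so $k$ applications give $H=M$, which is absurd. Thus $K=H$. Since $x$ normalizes $\langle E_{H,k}(x)\rangle$, this subgroup is normal in $H$ with cyclic quotient. We have proved that
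\begin{equation}\label{derived}
[H,H]\le\langle E_{H,k}(x)\rangle\quad\text{whenever }\langle x\rangle^H=H.
\end{equation}

For Theorem \ref{Engel}(2), apply \eqref{derived} with $H=G\rtimes\langle\alpha\rangle$ and $x=\alpha$. Here $[G,\alpha]=G$ gives $\langle\alpha\rangle^H=H$ and $[H,H]=G$, while $[\alpha^ig,\alpha]=[g,\alpha]$ gives $E_{H,k}(\alpha)=E_{G,k}(\alpha)$.

In Theorem \ref{Engel}(1), the minimality of $S$ forces $\langle x\rangle^S=S$, so the inclusion follows from \eqref{derived}. If $G=G_0\trianglerighteq G_1\trianglerighteq\dots\trianglerighteq G_d=S$, then $[g,_ix]\in G_i$ for $g\in G$ and $0\le i\le d$. Hence $E_{G,k}(x)\subseteq[S,S]$ for $k>d$, and equality follows.

We prove Theorems \ref{Fitting} and \ref{Length} together. In the first case let $\ell$ denote generalized Fitting height and put $N=F_h^*(G)$; in the second let $\ell$ denote insoluble length and put $N=R_h(G)$. We use the standard identities
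\begin{equation}\label{radical}
F_h^*(U)=U\cap F_h^*(X)\quad\text{and}\quad R_h(U)=U\cap R_h(X),
\end{equation}
valid for normal, and hence for subnormal, subgroups $U$ of a finite group $X$ (see \cite[Section 2]{KS}). In particular, $\ell(U)\le\ell(X)$.

Now $[S,S]$ is subnormal in $G$. By Theorem \ref{Engel}(1), it is a subnormal subgroup of every $\langle E_{G,k}(x)\rangle$ and equals one of them. So condition (1) of either theorem says that $\ell([S,S])\le h$. By \eqref{radical}, this means that $[S,S]\le N$.

If $[S,S]\le N$, then $SN/N$ is an abelian subnormal subgroup of $G/N$, so $Nx\in F(G/N)$. Conversely, if $Nx\in F(G/N)$, then $N\langle x\rangle$ is subnormal in $G$. It therefore contains $S$, and so $[S,S]\le N$. Thus (1) is equivalent to $Nx\in F(G/N)$. This proves Theorem \ref{Fitting}, the last assertion holding because $F(G/N)\le F^*(G/N)$. It also proves Theorem \ref{Length}, since $G/R_h(G)$ has no non-trivial soluble normal subgroup.
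\end{proof}

For Theorem \ref{Unique} we need two classical facts. The second is Wielandt's join theorem (see \cite{W} and \cite[Theorem 2.5]{Is}). We recall the usual arguments for completeness.

\begin{Lemma}\label{Basic}
Let $S$ be a subnormal subgroup of a group $L$.
\begin{enumerate}[(i)]
\item If $S\le D<L$, then there is $w\in L\setminus D$ such that $S^w$ and $S^{w^{-1}}$ lie in $D$.
\item If $L$ has the max condition on subgroups and $T$ is subnormal in $L$, then $\langle S,T\rangle$ is subnormal in $L$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) In a chain $S=S_0\trianglelefteq\dots\trianglelefteq S_n=L$, let $S_i$ be the last term contained in $D$, and take $w\in S_{i+1}\setminus D$.

(ii) Suppose first that $T$ normalizes $S$. The series $L_0=L$, $L_{i+1}=S^{L_i}$ is $T$-invariant and reaches $S$. In $L_iT$, the subgroup $L_{i+1}$ is normal and $T$ is subnormal, so $L_{i+1}T$ is subnormal. Hence $ST$ is subnormal in $L$.

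In general, let $J$ be maximal among the subnormal subgroups of $L$ between $S$ and $U:=\langle S,T\rangle$. By the first case, $J$ contains each of its $U$-conjugates which normalizes it. If $N_U(J)<U$, then (i) gives $w\in U\setminus N_U(J)$ for which $J^w$ and $J^{w^{-1}}$ normalize $J$. Both then lie in $J$, so $J^w=J$, a contradiction. Thus $T$ normalizes $J$, and $U=JT$ is subnormal in $L$ by the first case.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Unique}]
Call a subgroup of $G$ \emph{shared} if it lies in two distinct maximal subgroups, and write $Y$ for $Y_G$. Suppose that the theorem fails for $G$, and use the max condition to choose a counterexample $A$ which is maximal under inclusion. Then $A$ is shared, and $A\le Y(A)\le M$ for some maximal subgroup $M$. The conjugates of $A$ are also maximal counterexamples. The standing hypotheses pass to proper overgroups, so a shared subgroup $B$ containing a conjugate of $A$ is a counterexample as soon as $Y(B)\ne G$.

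\medskip
\noindent\textbf{Step 1.} \emph{For $b\in G$, the subgroup $A^b$ is subnormal in every maximal subgroup $L\ne M^b$ containing it.}

By conjugation we may take $b=1$. Let $S$ be minimal among the subnormal subgroups of $L$ containing $A$. Then $A^S=S$, so $S\le Y(A)\le M$, and $S$ is shared. If $S\le H=S^H$, then $A^H$ contains $A^S=S$, and so $A^H=H$. Hence $Y(S)\le Y(A)$. Thus $S$ is a counterexample, and $S=A$.

\medskip
\noindent\textbf{Step 2.} \emph{If a shared subgroup contains $A^a$ and $A^b$, where $a,b\in G$, then $A^a\le M^b$.}

We may take $a=1$. Suppose that $A\not\le M^b$. Then $B:=\langle A,A^b\rangle$ is shared and properly contains $A^b$. Let $B\le H<G$ with $B^H=H$, and let $L$ be a maximal subgroup containing $H$. Since $A\le L$, we have $L\ne M^b$. If also $L\ne M$, then $B$ is subnormal in $L$ by Step 1 and Lemma \ref{Basic}(ii), whence $H=B$. So every such $H$ lies in $M$ or equals $B$. It follows that $Y(B)\le M$ if $B\le M$, and that $Y(B)=B$ otherwise. Thus $B$ is a counterexample, contrary to the maximality of $A^b$.

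\medskip
\noindent\textbf{Step 3.} \emph{The contradiction.}

Take a maximal subgroup $L\ne M$ containing $A$. By Step 1, Lemma \ref{Basic}(i) applies to $A\le L\cap M<L$, and gives $g\notin M$ with $A^g,A^{g^{-1}}\le M$. Thus
\[
M\ne M^g\quad\text{and}\quad A,\,A^g\le M\cap M^g.
\]
Let $V$ be generated by all the $G$-conjugates of $A$ which lie in $M\cap M^g$. As $A\le V\le M$ and $A^G=G$, the normalizer $N_G(V)$ is proper, and so lies in a maximal subgroup $P$. Now $P$ cannot equal both $M$ and $M^g$, and the pairs $(A,M)$ and $(A^g,M^g)$ play symmetric roles. We may therefore assume that $P\ne M$.

The subgroup $D:=P\cap M$ is then shared, and $A^g\le V\le D<M$. By Step 1, $A^g$ is subnormal in $M$. So Lemma \ref{Basic}(i) gives $w\in M\setminus P$ such that $A^{gw}$ and $A^{gw^{-1}}$ lie in $D$. By Step 2, applied to $D$, each conjugate of $A$ in $V$ lies in $M^{gw}$, and hence in
\[
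M\cap M^{gw}=(M\cap M^g)^w.
\]
The conjugates of $A$ in this last group generate $V^w$, so $V\le V^w$. The same argument with $w^{-1}$ gives $V\le V^{w^{-1}}$. Hence $w\in N_G(V)\le P$, contrary to the choice of $w$.
\end{proof}

\section{Proof of Proposition \ref{Example}}

We use the following case of an embedding theorem of V. Obraztsov \cite[Theorem C]{Ob}, in the form recorded in \cite[Theorem 2.1]{FF}. Two non-trivial countable groups, not both of order $2$, embed in a simple group in which every proper subgroup is infinite cyclic, infinite dihedral, or conjugate to a subgroup of one of the two given groups.

\begin{proof}[Proof of Proposition \ref{Example}]
Apply this to groups of orders $2$ and $3$. Let $G$ be the resulting non-abelian simple group, and let $A\le G$ have order $2$. Every proper subgroup of $G$ is finitely generated and metabelian. Since $G$ is not metabelian, some four of its elements generate a non-metabelian subgroup, which must be $G$. So all subgroups of $G$ are finitely generated, and $G$ has the max condition. Being simple, $G$ also has the min condition on subnormal subgroups, and $A^G=G$.

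If $A<H<G$, then $H$ is infinite dihedral. Its abelianization is not cyclic, so $A^H\ne H$. Hence $Y_G(A)=A$. On the other hand, each subgroup $\langle A,A^g\rangle$ is cyclic or dihedral, and therefore proper. If only one maximal subgroup contained $A$, it would contain every $A^g$, contradicting $A^G=G$.
\end{proof}

\end{document}
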